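\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Disk}{\mathbb D}
\newcommand{\osc}{\operatorname{osc}}

\title{The threshold for $\delta$-stability of complete minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \cite{Ka}, Kawai shows that a complete $\delta$-stable minimal surface in $\Real^3$ is flat when $\delta>1/8$. For the corresponding statement about abstract surfaces, the hyperbolic plane shows that $1/8$ is optimal. We prove that it is not optimal for minimal surfaces, and that the true threshold lies strictly between $1/9$ and $1/8$. The same holds in every $\Real^n$, and the thresholds tend to $1/8$ as $n\to\infty$.
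\end{abstract}
\maketitle

\section{Introduction}
This paper asks how much of the stability inequality is needed to force a complete minimal surface to be a plane. For $\delta>0$, an immersed minimal surface $\Sigma$ in $\Real^n$ is \emph{$\delta$-stable} if
\begin{equation}\label{StabEq}
\delta\int_\Sigma |A|^2f^2\leq \int_\Sigma|\nabla f|^2
\end{equation}
for every compactly supported Lipschitz function $f$. We write $\mathcal S(n,\delta)$ for the set of complete, connected, non-flat, $\delta$-stable minimal surfaces immersed in $\Real^n$. These sets shrink as $\delta$ increases.

That $\mathcal S(3,1)$ is empty is the theorem of Fischer-Colbrie and Schoen \cite{FCS}, do Carmo and Peng \cite{dCP}, and Pogorelov \cite{Po}. Smaller values of $\delta$ arise for elliptic integrands \cite{CM1} and for nearby sheets of an embedded minimal surface \cite{CM2}. Kawai \cite{Ka} proved that $\mathcal S(3,\delta)$ is empty for $\delta>1/8$. Some restriction is necessary, since universal covers of periodic examples are $\delta$-stable for small $\delta$ (see \cite{MPR}). To our knowledge, it was not known whether $1/8$ is the optimal constant, nor what happens at $\delta=1/8$. We answer both questions:

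\begin{thm}\label{MainThm}
For each $n\geq3$ there is a number $\delta_n$ such that $\mathcal S(n,\delta)$ is non-empty if and only if $\delta\leq\delta_n$. These numbers satisfy
\[
\frac19<\delta_3\leq\delta_4\leq\cdots,\qquad \delta_n<\frac18,\qquad \lim_{n\to\infty}\delta_n=\frac18 .
\]
In particular, every complete $\frac18$-stable minimal surface in $\Real^3$ is a plane, while there is a complete non-flat $\frac19$-stable one.
\end{thm}

The $\frac19$-stable example is the universal cover of Schwarz's triply periodic surface. Theorem \ref{MainThm} also gives a curvature estimate for every $\delta>\delta_n$, which is Corollary \ref{CurvCor} below.

Since $|A|^2=-2K$, condition \eqref{StabEq} is intrinsic: it says that $-\Delta+2\delta K$ is a non-negative operator. Kawai's argument is intrinsic as well, as are its extensions by Castillon \cite{Ca} and by B\'erard and Castillon \cite{BC}. The latter reach $\delta\leq1/8$, but under a hypothesis on area growth. No result valid for all complete surfaces with $K\leq 0$ can include $\delta=1/8$, because the hyperbolic plane satisfies the inequality with this constant. We therefore measure how far a minimal surface is from being hyperbolic. Let $\Disk$ be the unit disk and $g_H=4(1-|z|^2)^{-2}|dz|^2$ its metric of curvature $-1$.

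\begin{thm}\label{CompareThm}
Let $\Sigma$ be given by a conformal minimal immersion $\Disk\to\Real^n$ with induced metric $e^{2v}g_H$.
\begin{enumerate}
\item\label{Unstable} If $v$ is bounded below, then $\Sigma$ is not $\frac18$-stable.
\item\label{Stable} If $\osc v\leq\omega$, where $2\delta\omega<1$ and $8\delta\leq(1-2\delta\omega)^2$, then $\Sigma$ is $\delta$-stable.
\end{enumerate}
\end{thm}

\begin{rem}
We do not find the exact value of $\delta_3$. The inequality $\delta_n<1/8$ is proved by compactness, so it gives no explicit gap.
\end{rem}

Section \ref{CompareSec} proves Theorem \ref{CompareThm} and estimates $\osc v$ for Schwarz's surface. For part \eqref{Unstable} we use the exponential test functions with which Brooks \cite{Br} bounded the spectrum by the volume growth, weighted by a power of the conformal factor. The weight produces an extra term involving $|\nabla v|^2$. This term cannot be small on any hyperbolic ball of a fixed radius. The reason is Calabi's observation \cite{Cal} that the hyperbolic plane has no holomorphic isometric immersion into a finite-dimensional $\Cx^n$. In Section \ref{MainSec} we deduce Theorem \ref{MainThm}, using Yau's Schwarz lemma \cite{Ya} and Kazhdan's theorem on Bergman metrics \cite{Mc,Rh}.

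Surfaces are connected and have no boundary. They need not be embedded or proper, and they are complete only when we say so. We denote the second fundamental form by $A$, the Gauss curvature by $K$, intrinsic balls by $\mathcal B_r(x)$, and the Euclidean disk $\{|z|<r\}$ by $D_r$.

\section{Comparison with the Hyperbolic Metric}\label{CompareSec}

\subsection{Conformal form of the inequality}
In this subsection and the next two, $\Sigma$ is as in Theorem \ref{CompareThm}, and gradients, Laplacians and integrals are taken with respect to $g_H$. Set $\sigma=-Ke^{2v}\geq0$. The formula for curvature under a conformal change gives
\begin{equation}\label{GaussEq}
\sigma=1+\Delta v .
\end{equation}
Put $a=2\delta$. The Dirichlet integral is conformally invariant, so $\Sigma$ is $\delta$-stable if and only if
\[
Q_a(f):=\int_\Disk |\nabla f|^2-a\sigma f^2\geq0
\]
for all compactly supported Lipschitz $f$. If $\psi$ is smooth and positive and $\eta$ is compactly supported and Lipschitz, an integration by parts gives
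\begin{equation}\label{SubstEq}
Q_a(\psi\eta)=\int_\Disk\psi^2|\nabla\eta|^2-\int_\Disk\psi\,(\Delta\psi+a\sigma\psi)\,\eta^2 .
\end{equation}

\subsection{The borderline case}
The following lemma is the only place where we use more about $\Sigma$ than the sign of its curvature. It is a quantitative form of the rigidity in \cite{Cal}.

\begin{lem}\label{CalabiLem}
There is a constant $c=c(n)>0$ such that $\psi=e^{-v/4}$ satisfies
\[
\int_{\mathcal B}|\nabla\psi|^2\geq c\int_{\mathcal B}\psi^2
\]
on every $g_H$-ball $\mathcal B$ of radius $\log3$.
\end{lem}

\begin{proof}
After composing the immersion $X$ with an automorphism of $\Disk$, we may assume $\mathcal B=D_{1/2}$. Since $X$ is conformal and harmonic, $\Phi=2^{-1/2}\partial_zX$ is a holomorphic map to $\Cx^n$, and
\begin{equation}\label{PhiEq}
\psi^{-4}=e^v=(1-|z|^2)\,|\Phi| .
\end{equation}
Suppose the lemma fails. Dilating $X$ multiplies $\psi$ by a constant. Hence there is a sequence of immersions for which $\psi_j^2$ has mean value $1$ on $D_{1/2}$ and $\int_{D_{1/2}}|\nabla\psi_j|^2\to0$. As $\psi_j>0$, the Poincar\'e inequality gives $\psi_j\to1$ in $W^{1,2}(D_{1/2})$. Pass to a subsequence with $\sum_j\|\psi_j-1\|^2_{W^{1,2}}<\infty$. Then $\psi_j\to1$ almost everywhere. By Fubini's theorem, there is an $r\in(\frac14,\frac12)$ such that $\psi_j\to1$ in $W^{1,2}(\partial D_r)$, and hence uniformly on $\partial D_r$.

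By \eqref{PhiEq}, the maps $\Phi_j$ are uniformly bounded on $\partial D_r$. The maximum principle then bounds them on $D_r$. A subsequence converges locally uniformly on $D_r$ to a holomorphic map $\Phi_\infty=\sum_k b_kz^k$ with $b_k\in\Cx^n$. By \eqref{PhiEq} again,
\[
\sum_{k,l\geq0}\langle b_k,b_l\rangle z^k\bar z^l=|\Phi_\infty|^2=(1-|z|^2)^{-2}=\sum_{k\geq0}(k+1)|z|^{2k}.
\]
Comparing coefficients, we find that $b_0,b_1,b_2,\ldots$ are non-zero and mutually orthogonal. This is impossible in $\Cx^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CompareThm}\eqref{Unstable}]
Suppose $\Sigma$ is $\frac18$-stable, so that $Q_{1/4}\geq0$. After a dilation, $v\geq0$, and so $0<\psi\leq1$ for $\psi=e^{-v/4}$. By \eqref{GaussEq},
\[
\psi\Big(\Delta\psi+\frac14\sigma\psi\Big)=|\nabla\psi|^2-\frac14\psi^2\Delta v+\frac14\sigma\psi^2=|\nabla\psi|^2+\frac14\psi^2 .
\]
Thus \eqref{SubstEq} yields, for all compactly supported Lipschitz $\eta$,
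\begin{equation}\label{WeightedEq}
\int_\Disk\Big(|\nabla\psi|^2+\frac14\psi^2\Big)\eta^2\leq\int_\Disk\psi^2|\nabla\eta|^2 .
\end{equation}
Let $\rho$ be the hyperbolic distance to $0$ and fix $s\in(\frac12,1]$. Hyperbolic circles have length $2\pi\sinh\rho$ and $\psi\leq1$, so
\[
0<I:=\int_\Disk\psi^2e^{-2s\rho}<\infty .
\]
Take $\eta=(e^{-s\rho}-e^{-sR})_+$ in \eqref{WeightedEq} and let $R\to\infty$. By monotone convergence,
\begin{equation}\label{UpperEq}
\int_\Disk|\nabla\psi|^2e^{-2s\rho}\leq\Big(s^2-\frac14\Big)I .
\end{equation}

Now apply Lemma \ref{CalabiLem} on the ball of radius $\log3$ about $x$, multiply by $e^{-2s\rho(x)}$, and integrate over $x\in\Disk$. All of these balls have the same area. On each of them, $e^{-2s\rho}$ differs from its value at the center by a factor between $1/9$ and $9$. Fubini's theorem therefore gives
\[
\int_\Disk|\nabla\psi|^2e^{-2s\rho}\geq\frac c{81}\,I .
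\]
Together with \eqref{UpperEq}, this says that $c/81\leq s^2-\frac14$. Letting $s$ decrease to $\frac12$ gives a contradiction.
\end{proof}

\subsection{A criterion for stability}
For the second part we choose $\psi$ to be an affine function of $v$. No bound on $\nabla v$ is then needed.

\begin{proof}[Proof of Theorem \ref{CompareThm}\eqref{Stable}]
With $a=2\delta$, set
\[
L=\frac1{1-a\omega},\qquad \psi=1+aL\,(\sup v-v).
\]
Then $1\leq\psi\leq1+aL\omega=L$, and the hypothesis reads $aL^2\leq\frac14$. By \eqref{GaussEq} and the fact that $\sigma\geq0$,
\[
\Delta\psi+a\sigma\psi=aL-a\sigma(L-\psi)\leq aL .
\]
The bottom of the spectrum of the hyperbolic plane is $\frac14$. Hence \eqref{SubstEq} gives
\[
Q_a(\psi\eta)\geq\int_\Disk|\nabla\eta|^2-aL^2\int_\Disk\eta^2\geq0 .
\]
Every test function has the form $\psi\eta$, so $\Sigma$ is $\delta$-stable.
\end{proof}

\subsection{The Schwarz surface}
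Let $M$ be the compact Riemann surface of genus three defined by $w^2=g^8-14g^4+1$. The forms
\[
(\phi_1,\phi_2,\phi_3)=\big(1-g^2,\ i(1+g^2),\ 2g\big)\frac{dg}{w}
\]
are holomorphic, have no common zero, and satisfy $\sum\phi_k^2=0$. They are the Weierstrass data of Schwarz's conjugate $P$ and $D$ surfaces. The map $2\operatorname{Re}\int(\phi_1,\phi_2,\phi_3)$ is a complete conformal minimal immersion of the universal cover $\Disk$ of $M$ into $\Real^3$. We call this surface $\Sigma_P$.

Identify $g$ with a map to the unit sphere $\mathbb S^2$, and let $g_S=4(1+|g|^2)^{-2}|dg|^2$ be the round metric. The metric of $\Sigma_P$ descends to $M$. It and its curvature are
\[
g_M=\frac{g_S}{p},\qquad K=-p,\qquad\text{where}\quad p=\frac{|g^8-14g^4+1|}{(1+|g|^2)^4}.
\]
In particular, $p$ is smooth on $M$. We begin by bounding $G=|\nabla_Sp|^2$, the squared gradient of $p$ on $\mathbb S^2$, in terms of $p$.

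\begin{lem}\label{GradLem}
We have $0\leq p\leq1$. The function $G$ extends continuously over the zeros of $p$ and satisfies
\begin{equation}\label{GBoundEq}
G\leq\frac{32}9(1-p^2)\ \text{ everywhere},\qquad G\geq\frac{32}9-\frac{512}{81}p^2\ \text{ where }p\leq\frac34 .
\end{equation}
Moreover, for any smooth function $t$ of one variable,
\begin{equation}\label{ChainEq}
\Delta_M\,t(p)=t'(p)\,(G-4p^2)+t''(p)\,pG .
\end{equation}
\end{lem}

\begin{proof}
The zeros of $p$ are the vertices of a cube inscribed in $\mathbb S^2$. After a rotation about the vertical axis, they are the points $\xi=(\pm1,\pm1,\pm1)/\sqrt3$. By the formula for chordal distance, $p^2$ is a constant multiple of $\prod_\xi(1-x\cdot\xi)$. The constant is fixed by the value $p=1$ at the poles. Pairing antipodal vertices gives
\[
p^2=\prod_{\epsilon_1\epsilon_2\epsilon_3=1}(1-\epsilon_1x_2x_3-\epsilon_2x_3x_1-\epsilon_3x_1x_2)=(1-E_2)^2-12E_3 ,
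\]
where $\epsilon_i=\pm1$, $E_2=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2$ and $E_3=x_1^2x_2^2x_3^2$. As $0\leq E_2\leq\frac13$, this shows that $p\leq1$.

Since $\Delta_S\log(1-x\cdot\xi)=-1$ away from $\xi$, we have $\Delta_S\log p=-4$ where $p>0$. Equivalently,
\[
p\,\Delta_Sp=G-4p^2,\qquad\text{or}\qquad \Delta_S(p^2)=4G-8p^2 .
\]
The first identity gives \eqref{ChainEq}, because $\Delta_M=p\,\Delta_S$ and $|\nabla_Mp|^2=pG$. To use the second, note that on $\mathbb S^2$
\[
\Delta_SE_2=4-20E_2,\qquad \Delta_SE_3=2E_2-42E_3,\qquad |\nabla_SE_2|^2=4E_2+12E_3-16E_2^2 .
\]
Hence
\[
\Delta_S(p^2)=-8+32E_2-72E_2^2+528E_3=36-56E_2-28E_2^2-44p^2 .
\]
Write $E_2=(1-\tau^2)/3$ with $\tau\in[0,1]$. We obtain the continuous expression
\begin{equation}\label{GEq}
G=16-7(1+E_2)^2-9p^2=\frac{32}9+\frac79\tau^2(8-\tau^2)-9p^2 .
\end{equation}

The cubic with roots $x_1^2,x_2^2,x_3^2$ has non-negative discriminant, which means that $|27E_3-1+3\tau^2|\leq2\tau^3$. Since $9p^2=(2+\tau^2)^2-108E_3$, it follows that
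\begin{equation}\label{TauEq}
\tau(4-\tau)\leq3p\leq\tau(4+\tau).
\end{equation}
For the upper bound in \eqref{GBoundEq}, observe that
\[
7(4-\tau)^2-9(8-\tau^2)=8(1-\tau)(5-2\tau)\geq0 .
\]
With \eqref{TauEq}, this gives $\tau^2(8-\tau^2)\leq7p^2$, and the bound follows from \eqref{GEq}.

For the lower bound, suppose $p\leq\frac34$. Then $\tau\geq\frac23p$. Indeed, this is clear if $\tau\geq\frac12$, and it follows from \eqref{TauEq} if $\tau\leq\frac12$. The function $\tau^2(8-\tau^2)$ increases on $[0,1]$, so it is at least $\frac49p^2(8-\frac14)=\frac{31}9p^2$. We conclude by \eqref{GEq}.
\end{proof}

\begin{prop}\label{SchwarzProp}
The metric $e^{2v}g_H$ of $\Sigma_P$ satisfies $\osc v\leq\frac12\log\frac53$.
\end{prop}

\begin{proof}
Both metrics descend to $M$, where $g_H=y\,g_M$ with $y=e^{-2v}$. As $g_H$ has curvature $-1$ and $g_M$ has curvature $-p$,
\[
y=p+\tfrac12\Delta_M\log y .
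\]
For a smooth function $t$ of one variable, put $R_t=p+\frac12\Delta_M\,t(p)$. At a minimum of $\log y-t(p)$ on $M$ we have $y\geq R_t$, and at a maximum we have $y\leq R_t$. Therefore, for a constant $m>0$:
\begin{equation}\label{BarrierEq}
\begin{aligned}
&\text{if $R_t\geq me^{t(p)}$ on $M$, then $y\geq me^{t(p)}$ on $M$;}\\
&\text{if $R_t\leq me^{t(p)}$ on $M$, then $y\leq me^{t(p)}$ on $M$.}
\end{aligned}
\end{equation}
We use this to show that $0.408\leq y\leq0.68$. Since $0.68/0.408=5/3$, this will prove the proposition. All decimals below are exact.

For the lower bound, take $t=\beta p$ with $\beta=0.23$. By \eqref{ChainEq}, $R_t=p+\frac\beta2(G-4p^2)$. By \eqref{GBoundEq} and the fact that $G\geq0$, we have $R_t\geq h(p)$, where
\[
h(p)=\begin{cases}\frac{16}9\beta+p-\frac{418}{81}\beta p^2,&0\leq p\leq\frac34,\\[2pt] p-2\beta p^2,&\frac34\leq p\leq1.\end{cases}
\]
The function $h$ is continuous and is concave on each of the two intervals, while $e^{\beta p}$ is convex. So it suffices to check $h(p)\geq0.408\,e^{\beta p}$ at $p=0,\frac34,1$. There
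\[
h(0)=\frac{3.68}9>0.408,\qquad h(\tfrac34)=0.49125>0.408\cdot1.2,\qquad h(1)=0.54>0.408\cdot1.3,
\]
while $e^{3\beta/4}<1.2$ and $e^\beta<1.3$. Thus \eqref{BarrierEq} gives $y\geq0.408$.

For the upper bound, take $t=0.25p-0.045p^2-0.205$. This function increases on $[0,1]$ and vanishes at $1$, so $t\leq0$ there. By \eqref{ChainEq},
\[
R_t=p+(0.125-0.09p)\,G-0.5p^2+0.18p^3 .
\]
The coefficient of $G$ is positive, so \eqref{GBoundEq} gives
\[
R_t\leq\frac49+0.68p-\frac{17}{18}p^2+0.5p^3 .
\]
On the other hand,
\[
0.68\,e^t\geq0.68(1+t)=0.5406+0.17p-0.0306p^2 .
\]
Subtracting, we find
\[
0.68\,e^t-R_t\geq(1-p)\big(0.5p^2-(0.51-b)p+b\big),\qquad b=0.5406-\frac49 .
\]
Here $0.096<b<0.1$, so $(0.51-b)^2<0.42^2<2b$ and the quadratic factor is positive. By \eqref{BarrierEq}, $y\leq0.68\,e^t\leq0.68$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{MainSec}
To apply Theorem \ref{CompareThm}\eqref{Unstable} we need a lower bound on $v$. This will follow from a curvature bound, which we arrange by the usual blow-up argument. Recall that a non-compact surface is $\delta$-stable if and only if it carries a positive solution of $\Delta u+\delta|A|^2u=0$ (see \cite{FCS}). Consequently, $\delta$-stability is preserved under pull-back by a local isometry.

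\begin{lem}\label{BlowupLem}
Let $\Sigma_i$ be $\epsilon_i$-stable minimal surfaces in $\Real^n$, where $\epsilon_i\to\delta>0$. Suppose the closed balls $\bar{\mathcal B}_{R_i}(x_i)\subset\Sigma_i$ are compact and $R_i|A|(x_i)\to\infty$. Then $\mathcal S(n,\delta)$ contains a simply connected surface with $K\geq-1$.
\end{lem}

\begin{proof}
Let $y_i$ maximize $(R_i-\operatorname{dist}(x_i,\cdot))|A|$ on $\bar{\mathcal B}_{R_i}(x_i)$, and set $r_i=\frac12(R_i-\operatorname{dist}(x_i,y_i))$. Then $r_i|A|(y_i)\to\infty$, and $|A|\leq2|A|(y_i)$ on $\mathcal B_{r_i}(y_i)$. Translate $y_i$ to the origin and dilate so that $|A|^2(y_i)=\frac12$. After this, $r_i\to\infty$ and $-1\leq K\leq0$ on $\mathcal B_{r_i}(y_i)$.

Because $K\leq0$, the exponential map at $y_i$ is an immersion on $D_{r_i}$. It gives an $\epsilon_i$-stable minimal immersion of $D_{r_i}$ with $|A|^2\leq2$, written in geodesic normal coordinates. Interior estimates bound all derivatives of $A$. A subsequence therefore converges smoothly on compact sets to a minimal immersion of $\Real^2$. The coordinates are still normal in the limit, so the limit is complete. It has $K\geq-1$ and $|A|^2(0)=\frac12$, and inequality \eqref{StabEq} passes to the limit.
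\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We first show that $\mathcal S(n,\frac18)$ is empty. Suppose not, and apply Lemma \ref{BlowupLem} to one of its elements, with a fixed non-flat point $x_i=x$ and $R_i\to\infty$. This gives a simply connected $\Sigma\in\mathcal S(n,\frac18)$ with $K\geq-1$. If $\Sigma$ were conformally $\Cx$, logarithmic cutoff functions in \eqref{StabEq} would force $A=0$. So $\Sigma$ is conformally $\Disk$, with metric $e^{2v}g_H$.

Yau's Schwarz lemma \cite{Ya} states that a holomorphic map from a complete surface with $K\geq-1$ to $(\Disk,g_H)$ does not increase lengths. Applied to the identity map, it gives $v\geq0$. This contradicts Theorem \ref{CompareThm}\eqref{Unstable}.

Next, let $\omega=\frac12\log\frac53<0.2555$. For $\delta=\frac19$ we have $2\delta\omega<0.0568$, and so
\[
(1-2\delta\omega)^2>0.9432^2>\frac89=8\delta .
\]
The inequality is strict, so it persists for slightly larger $\delta$. By Proposition \ref{SchwarzProp} and Theorem \ref{CompareThm}\eqref{Stable}, $\Sigma_P\in\mathcal S(3,\delta)$ for some $\delta>\frac19$.

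Define $\delta_n=\sup\{\delta:\mathcal S(n,\delta)\neq\emptyset\}$. The inclusions $\Real^n\subset\Real^{n+1}$ show that $\delta_n$ is non-decreasing, and the preceding paragraphs give $\frac19<\delta_n\leq\frac18$. Choose $\Sigma_i\in\mathcal S(n,\epsilon_i)$ with $\epsilon_i\to\delta_n$, and points $x_i\in\Sigma_i$ with $|A|(x_i)>0$. Lemma \ref{BlowupLem}, with $R_i=i/|A|(x_i)$, shows that $\mathcal S(n,\delta_n)$ is non-empty. Hence $\mathcal S(n,\delta)$ is non-empty exactly when $\delta\leq\delta_n$. As $\mathcal S(n,\frac18)$ is empty, $\delta_n<\frac18$.

It remains to find the limit. The Bergman metric of a compact Riemann surface of genus $\gamma\geq2$ is $\sum_j|\theta_j|^2$, where $\theta_1,\ldots,\theta_\gamma$ is an orthonormal basis of holomorphic one-forms. Fix such a surface $M_0$. Surface groups are residually finite, so there is a tower of finite Galois covers $M_k\to M_0$ whose fundamental groups have trivial intersection. Kazhdan's theorem (see \cite{Rh} and the appendix of \cite{Mc}) states that the Bergman metrics of the $M_k$, which descend to $M_0$, converge uniformly to a constant multiple of the hyperbolic metric.

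Integrating the forms $\theta_j$ of $M_k$ gives a holomorphic, and hence minimal, immersion $\Disk\to\Cx^{\gamma_k}$, where $\gamma_k$ is the genus of $M_k$. Its metric $e^{2v_k}g_H$ is the lift of the Bergman metric. It is therefore complete and non-flat, and $\osc v_k\to0$. Given $\delta<\frac18$, Theorem \ref{CompareThm}\eqref{Stable} shows that this surface lies in $\mathcal S(2\gamma_k,\delta)$ when $k$ is large. Thus $\delta_n\to\frac18$.
\end{proof}

As a consequence, Schoen's curvature estimate for stable surfaces \cite{Sc} holds in exactly the range $\delta>\delta_n$. This range includes an interval of values below $1/8$.

\begin{cor}\label{CurvCor}
If $\delta>\delta_n$, there is a constant $C=C(n,\delta)$ such that $|A|(x)\leq C/r$ whenever $\bar{\mathcal B}_r(x)$ is a compact ball in a $\delta$-stable minimal surface in $\Real^n$. If $\delta\leq\delta_n$, there is no such constant.
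\end{cor}

\begin{proof}
If the estimate fails, then $\mathcal S(n,\delta)$ is non-empty by Lemma \ref{BlowupLem}, and so $\delta\leq\delta_n$. Conversely, large balls in any element of $\mathcal S(n,\delta)$ violate the estimate.
\end{proof}

\end{document}
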